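# Closed form for all tree level amplitudes in $\mathcal N=2$ Chern-Simons theories with matter in any representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for every tree level amplitude of $\mathcal N=2$ Chern-Simons (CS) theory coupled to massless chiral multiplets without superpotential. The gauge group, the levels and the matter representation are arbitrary. The $n\to n$ amplitude is a sum over finitely many orthogonal matrices that rotate the incoming spinors into the outgoing ones, weighted by an explicit color form. We prove the formula for all $n$. For fundamental $U(N)$ matter it solves the BCFW recursion of Inbasekar, Jain, Nayak and Umesh. One component of it gives all tree amplitudes of CS theory coupled to fermions alone, again for any group and representation.

## Introduction

CS theories with matter are among the few gauge theories in which scattering can be followed beyond weak coupling. With fundamental matter they are solvable at large $N$ [2], and their $2\to2$ S-matrices have been computed to all orders in the 't Hooft coupling [3]. In the $\mathcal N=2$ theory the four point amplitude is also dual superconformal [4].

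Much less is known with more legs. Inbasekar, Jain, Nayak and Umesh [1] showed that the three dimensional BCFW recursion of [5] determines all tree amplitudes of the $\mathcal N=2$ $U(N)$ theory with fundamental matter, and through it those of the fermionic theory. They evaluated two six point components. Formulas for all multiplicities have so far required more supersymmetry. ABJM amplitudes have a Grassmannian representation [6] and a connected formula [7–9], which also covers BLG theory. BCJ relations were found for an $\mathcal N=4$ theory in [10]. In these cases supersymmetry strongly restricts the gauge group and the matter.

It is natural to ask whether the recursion of [1] can be solved, and whether the choice of group matters. In this Letter we prove one non-recursive formula, Eq. (9), for all groups and representations. To our knowledge no such formula was known, even for the theories of [1].

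The map from punctured spheres to the orthogonal Grassmannian that we use is due to [7,8], and the language of pushed-forward forms follows [11]. Our kinematic weight is what the general expression of [8] would give at $\mathcal N=2$, although it was proposed there only for $\mathcal N=6,8$. The new ingredients are the color form (7) and the proof.

## Four point scattering amplitude

Let the gauge algebra have a nondegenerate invariant level matrix $\kappa_{ab}$, with inverse $\kappa^{ab}$. Let the chiral multiplets $(\phi,\psi)$ form a representation $\mathcal R$, possibly reducible, with generators $T_a$. The action is [12]

$$S=\int d^3x\Big[\frac{\kappa_{ab}}{4\pi}\epsilon^{\mu\nu\rho}\big(A^a_\mu\partial_\nu A^b_\rho+\tfrac13f^b{}_{cd}A^a_\mu A^c_\nu A^d_\rho\big)+|D\phi|^2+i\bar\psi\gamma^\mu D_\mu\psi-|\Sigma\phi|^2+\mathcal L_Y\Big].\tag{1}$$

Here $D=\partial-iA^aT_a$ and $\Sigma=2\pi\kappa^{ab}(\bar\phi T_a\phi)T_b$. The term $\mathcal L_Y$ contains the $\bar\phi\phi\bar\psi\psi$ couplings fixed by supersymmetry. The signature is $(+--)$ and $\epsilon_{012}=1$. Color enters through $C=\kappa^{ab}T_a\otimes T_b$.

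A tree amplitude contains equally many fields and conjugate fields. By crossing, it suffices to treat $n$ incoming and $n$ outgoing particles, each set labeled $0,\dots,n-1$. Their momenta are $p_j=\lambda_j\lambda_j$ and $\tilde p_i=\tilde\lambda_i\tilde\lambda_i$, with $p^{\pm\pm}=p^0\pm p^1$ and $p^{+-}=p^2$. We write $\langle ij\rangle=\lambda_i^+\lambda_j^--\lambda_i^-\lambda_j^+$.

The multiplet of particle $j$ is the Fock space of one fermionic oscillator $\alpha_j$. The empty state is the boson and the filled state is the fermion. The amplitude $\mathcal A_{2n}$, stripped of $i(2\pi)^3\delta^3$, is an operator on this Fock space and on $\mathcal R^{\otimes n}$. The supersymmetry Ward identities read

$$\Big(\sum_i\tilde\lambda_i\alpha_i^\dagger\Big)\mathcal A=\mathcal A\Big(\sum_j\lambda_j\alpha_j^\dagger\Big),\qquad \Big(\sum_i\tilde\lambda_i\alpha_i\Big)\mathcal A=\mathcal A\Big(\sum_j\lambda_j\alpha_j\Big).\tag{2}$$

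For a complex orthogonal matrix $K$, define $\Lambda(K)|0\rangle=|0\rangle$ and $\Lambda(K)\alpha_j^\dagger=\sum_iK_{ij}\alpha_i^\dagger\Lambda(K)$. A matrix element of $\Lambda(K)$ is the minor of $K$ whose rows and columns are the outgoing and incoming fermions. If $\tilde\lambda=K\lambda$, then momentum is conserved and $\Lambda(K)$ satisfies (2).

For $n=2$ the equation $\tilde\lambda=K\lambda$ determines $K$. By (2), $\mathcal A_4\Lambda(K)^{-1}$ commutes with all oscillators, so it equals the four scalar amplitude. Gauge field exchange contributes $8\pi i\,C\,\epsilon(p_0,p_1,q)/q^2$ with $q=p_0-\tilde p_0$. Using $\epsilon(p_0,p_1,\tilde p_0)=\frac12\langle01\rangle\langle0\tilde0\rangle\langle1\tilde0\rangle$ and adding the crossed diagram,

$$\mathcal A_4=-4\pi i\,\langle01\rangle\Big(C\,\frac{K_{00}}{K_{01}}+C'\,\frac{K_{10}}{K_{11}}\Big)\Lambda(K),\tag{3}$$

where $C'$ is $C$ with the outgoing indices exchanged.

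## Higher point scattering amplitude

The general formula has three ingredients.

**Volume form.** Let $Z\subset\mathbb C^{4n}$ be the variety $P\equiv\sum\tilde p_i-\sum p_j=0$. Define $\Omega$ on $Z$ by $d^{2n}\lambda\wedge d^{2n}\tilde\lambda=\Omega\wedge d^3P$, where $d^3P=dP^{++}\wedge dP^{+-}\wedge dP^{--}$. Explicitly,

$$\Omega=\frac{d^{2n}\lambda\wedge d\tilde\lambda_1^+\wedge\prod_{i\ge2}d^2\tilde\lambda_i}{4\,\tilde\lambda_0^+\langle\tilde0\tilde1\rangle}.\tag{4}$$

**Orthogonal matrices.** Attach points $x_j$ and $y_i$ on the sphere to the incoming and outgoing legs. We denote them collectively by $\sigma_s$. With $a(z)=\prod_j(z-x_j)$ and $b(z)=\prod_i(z-y_i)$, set

$$K_{ij}=\frac{v_iu_j}{y_i-x_j},\qquad u_j^2=-\frac{b(x_j)}{a'(x_j)},\qquad v_i^2=\frac{a(y_i)}{b'(y_i)}.\tag{5}$$

Evaluating $b/a=1-\sum_ju_j^2/(z-x_j)$ and its derivative at the $y_i$ gives $KK^T=1$. The squares

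$$K_{ij}^2=\prod_{l\ne j}\frac{y_i-x_l}{x_j-x_l}\ \prod_{k\ne i}\frac{x_j-y_k}{y_i-y_k}\tag{6}$$

are Möbius invariant. The $2^{2n-1}$ sign choices for $K$ therefore define a cover of the moduli space $\mathcal M_{0,2n}$. A *solution* is a point of this cover with $\tilde\lambda=K\lambda$. On $Z$ these are $2n-3$ equations for $2n-3$ moduli.

**Color form.** Let line $c$ join incoming leg $c$ to outgoing leg $c$. Let $T$ be a tree whose vertices are the $n$ lines, rooted at line $0$, with an ordering of the children of each vertex. For $c\ne0$, let $p=p(c)$ be its parent. Let $c^+$ be its next sibling, or its parent if there is none.

Define $C_T=\prod_{c\ne0}C_{p(c)c}$, where $C_{pc}$ is $C$ acting on lines $p$ and $c$. The factor of $c$ acts before the factor of $c^+$. Put $y_0=\infty$, drop the differences that contain it, and define

$$\Theta=\sum_{w\in S_n}w\cdot\sum_TC_T\bigwedge_{c=1}^{n-1}\Big(d\log\frac{x_p-y_c}{y_c-y_{c^+}}\wedge d\log\frac{x_p-x_c}{x_c-y_c}\Big).\tag{7}$$

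The permutation $w$ acts on the positions and color indices of the incoming legs. At fixed $x_0$ the wedge product equals $\Psi_T\prod_cdy_c\wedge dx_c$, with

$$\Psi_T=\prod_{c=1}^{n-1}\frac{x_p-y_{c^+}}{(x_p-x_c)(x_c-y_c)(y_c-y_{c^+})}.\tag{8}$$

Finally write $\Theta=d\log t\wedge\omega$, where $t$ is any difference of two finite points. This defines a top form $\omega$ on $\mathcal M_{0,2n}$.

**Theorem.** *For every theory (1) and every $n\ge2$, the tree amplitude is given by*

$$\boxed{\ \mathcal A_{2n}\,\Omega=-\tfrac12(\pi i)^{n-1}\sum_{\rm solutions}\Lambda(K)\ \omega\wedge d^{2n}\lambda\ }\tag{9}$$

To evaluate it, write $\omega=f\,d^{2n-3}\sigma$ in any coordinates. Then

$$\mathcal A_{2n}=-2(\pi i)^{n-1}\tilde\lambda_0^+\langle\tilde0\tilde1\rangle\sum_{\rm solutions}\frac{f\,\Lambda(K)}{J},\qquad J=\det\frac{\partial(\tilde\lambda_1^+,\tilde\lambda_2^+,\tilde\lambda_2^-,\dots,\tilde\lambda_{n-1}^-)}{\partial\sigma}\Big|_\lambda.\tag{10}$$

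The proof uses a second expression for $\Theta$. Adjoin to the gauge generators $t_a$ odd generators $E_m$ and $F^\ell$, of degrees $+1$ and $-1$, with

$$[t_a,E_m]=(T_a)^\ell{}_mE_\ell,\qquad[t_a,F^\ell]=-(T_a)^\ell{}_mF^m,\qquad\{F^\ell,E_m\}=\kappa^{ab}(T_a)^\ell{}_m\,t_b.\tag{11}$$

Invariance of $\kappa$ gives every Jacobi identity whose brackets stay in degrees $-1,0,1$. By a theorem of Kac [13], any such *local* Lie superalgebra is exactly the degree $-1,0,1$ part of a $\mathbb Z$-graded Lie superalgebra $\mathfrak B$. Special superalgebras are known to classify CS theories with $\mathcal N\ge4$ [14,15]. Here $\mathfrak B$ is in general infinite dimensional, and it imposes no condition on $\mathcal R$.

Choose any leg as the root and send it to infinity. Give each of the other $r=2n-1$ legs a letter $g_s$ carrying its color index: $E$ if it is incoming, $F$ if it is outgoing. With $\sigma_{ss'}=\sigma_s-\sigma_{s'}$, set

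$$\hat\Theta=\sum_{\rm orderings}g_{s_1}\cdots g_{s_r}\ d\log\sigma_{s_1s_2}\wedge\dots\wedge d\log\sigma_{s_{r-1}s_r}.\tag{12}$$

This sum is unchanged if we fix the last letter and replace each product by the graded bracket $[g_{s_1},[g_{s_2},\dots,g_{s_r}]]$. That statement is the Kleiss-Kuijf identity for Parke-Taylor factors [16], applied to the even letters $g_s\,d\sigma_s$. Hence $\hat\Theta$ takes values in $\mathfrak B_{\pm1}$, and we may define

$$\hat\Theta=\Theta^mE_m\quad(\text{outgoing root}),\qquad\hat\Theta=-\Theta_mF^m\quad(\text{incoming root}),\tag{13}$$

where $m$ is the color of the root. Appendix A shows that this $\Theta$ equals (7) when the root is outgoing leg $0$. We prove (9) for all choices of root simultaneously.

## Asymptotic behavior of the integrand

In this section $n\ge3$, and we locate the poles of the right side of (9). The compactification $\overline{\mathcal M}_{0,2n}$ has boundary divisors $D_S=D_{S^c}$, where the points of a set $S$ collide as $\sigma_s=\sigma_*+\varepsilon\xi_s$. Let $q_S$ be the number of incoming legs in $S$ minus the number of outgoing ones. Let $P_S$ be the net momentum flowing into $S$.

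**The graph of $K$ extends to the boundary.** Let $W\subset\mathbb C^{2n}$ be this graph. By Lagrange interpolation it consists of the vectors $(t_sh(\sigma_s))$, where $h$ is a polynomial of degree below $n$ and $t_s^2=\pm1/\prod_{s'\ne s}\sigma_{ss'}$. Up to a common factor, its Plücker coordinates therefore satisfy

$$\Delta_I^2=\pm V_IV_{I^c},\qquad|I|=n,\tag{14}$$

where $V_I$ is the Vandermonde determinant of the points in $I$.

Along $D_S$, the order of (14) is a constant plus $\frac14(|I\cap S|-|S\setminus I|)^2$. Call $I$ *balanced* on $S$ if this difference is $0$ or $\pm1$. The divisors through any given boundary point correspond to intervals of a single cyclic ordering. The set $I_0$ of alternate legs in that ordering is balanced on all of them. Thus all ratios $\Delta_I^2/\Delta_{I_0}^2$ are holomorphic near that point.

It follows that $W$ extends holomorphically to $Y$, the normalization of $\overline{\mathcal M}_{0,2n}$ in the sign cover. Let $X$ be the vector bundle $W\otimes\mathbb C^2$ over $Y$. Forgetting the point of $Y$ gives a proper map $X\to Z$ between varieties of the same dimension. The sum in (9) is the pushforward along this map. Only components of $X$ that cover $Z$ contribute.

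On these components, the map is finite over a generic point of any hypersurface $z=0$ of $Z$, with local form $z=\varepsilon^e$. Summing $\varepsilon^kd\varepsilon/\varepsilon$ over the $e$ branches gives $z^{k/e}dz/z$ if $e$ divides $k$, and zero otherwise. So a pole can arise only from a polar divisor of $X$ that covers the hypersurface. Simple poles stay simple, and taking the residue commutes with the sum.

The integrand is regular over $\mathcal M_{0,2n}$, and $\omega$ is logarithmic. There are three kinds of boundary divisor.

**(i) $|S|$ is even.** Only the $\Delta_I$ with $|I\cap S|=|S|/2$ survive. Hence $W$ splits into a part supported on $S$ and a part supported on $S^c$. Momentum is then conserved in each set separately, so $P_S=0$.

Momentum conservation among $s$ spinors defines a variety of dimension $2$ for $s=2$, and of dimension $2s-3$ for $s\ge3$. For $n\ge3$ the locus $P_S=0$ therefore has codimension at least two in $Z$. These divisors produce no pole.

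**(ii) $|S|$ is odd and $|q_S|\ge3$.** Use the spinors of $I_0$ as fiber coordinates. Every minor of $K$ has the form $\pm\Delta_I/\Delta_{\rm in}$, where "in" is the set of incoming legs. A matrix element of the integrand is thus

$$\pm\frac{\Delta_{\rm in}\Delta_I}{\Delta_{I_0}^2}\ \omega\wedge d^{2n}\lambda_{I_0}.\tag{15}$$

The incoming set is not balanced on $S$. The zero of $\Delta_{\rm in}/\Delta_{I_0}$ cancels the simple pole of $\omega$, so again there is no pole.

**(iii) $q_S=\pm1$.** Replacing $S$ by $S^c$ if necessary, take $q_S=1$. In (5), $v_i$ is of order $\varepsilon$ for $i\in S$, and all other $u_j,v_i$ have finite nonzero limits. Comparing with (6) gives

$$K_{ij}\to\begin{cases}(K_R)_{ij}&i\in S,\ j\in S,\\(K_L)_{i*}(K_R)_{*j}&i\notin S,\ j\in S,\\(K_L)_{ij}&i\notin S,\ j\notin S,\\0&i\in S,\ j\notin S.\end{cases}\tag{16}$$

Here $K_R$ is the matrix (5) for the points $\xi_s$ together with an outgoing leg $*$ at infinity. Likewise $K_L$ is the matrix for $S^c$ together with an incoming leg $*$ at $\sigma_*$.

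Padding both matrices with identity blocks, (16) says $K\to K_LK_R$. Therefore $P_S=\mu\mu$, where $\mu=\sum_j(K_R)_{*j}\lambda_j$. The factorization of $K$ is unique up to the sign of $\mu$. Once that sign is fixed, boundary solutions correspond one to one with pairs of solutions of the two smaller problems.

Now consider $\omega$ when an odd set of non-root legs collides. A term of (12) has a pole only if these legs are consecutive in the word. Otherwise too few of their differences appear in the chain, and the term carries an extra power of $\varepsilon$. The chain inside the cluster has even degree, so it can be moved to the front without a sign. Summing over its orderings gives the $\hat\Theta$ of the cluster. By (13) this is a single letter of the remaining word.

If the root lies in $S^c$, the cluster is $S$ and the letter is an $E$. If the root lies in $S$, the cluster is $S^c$ and the letter is an $F$. In the second case the minus sign in (13) cancels the sign from exchanging the odd forms $\omega_L$ and $\omega_R$. In both cases

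$$\omega\to d\log\varepsilon\wedge\omega_R\wedge\omega_L,\tag{17}$$

with the color of $*$ summed over.

Finally, $P_S^2$ does not vanish identically on any component of $X$. Indeed, by (14) the spinors of any $n$ legs are unconstrained over $\mathcal M_{0,2n}$, and either $S$ or $S^c$ has at most $n$ legs. The variety $Z$ is irreducible, as shown below. Hence a boundary divisor that covers a component of $P_S^2=0$ lies in a component of $X$ that covers $Z$, and it does contribute to (9).

## Amplitudes in $\mathcal N=2$ theory

We now prove the theorem by induction on $n$.

**Four points.** Take three letters, with $g_1$ and $g_2$ of the same type. Then

$$\hat\Theta=[g_1,\{g_2,g_3\}]\,d\log\sigma_{12}\wedge d\log\sigma_{23}+[g_2,\{g_1,g_3\}]\,d\log\sigma_{12}\wedge d\log\sigma_{13}.$$

Equation (6) gives $K_{01}^2=(x_1-y_1)/(x_1-x_0)$ at $y_0=\infty$, and $K_{01}^2=(y_1-x_1)/(y_1-y_0)$ at $x_0=\infty$. Also $K_{00}^2=1-K_{01}^2$. For either root, (11) and (13) yield

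$$\omega=-C\,d\log K_{01}^2-C'\,d\log K_{00}^2 .$$

Put $K_{00}=\cos\theta$ and $K_{01}=\sin\theta$. On both components of $O(2)$, (4) gives $\Omega=-d\theta\wedge d^4\lambda/(4\langle01\rangle)$. Then (9) gives $-4\pi i\langle01\rangle(C\cot\theta-C'\tan\theta)\Lambda(K)$, which is (3).

**Poles of the Feynman amplitude.** Let $n\ge3$. In an axial gauge $\eta\cdot A=0$, gauge propagators are singular only at $\eta\cdot P_S=0$. The amplitude does not depend on $\eta$, and $P_S=0$ has codimension at least two, so these poles cancel. Only the matter propagators remain, and they have $q_S=\pm1$.

At a generic point of $P_S^2=0$ we have $P_S=\mu\mu\ne0$. The two sides vary independently at fixed $\mu$, so no other channel is on shell. Hence

$$\mathcal A_{2n}\to-\frac{\mathcal A_L\mathcal A_R}{P_S^2},\tag{18}$$

where the operator product sums over the intermediate color and multiplet.

**The residues agree.** Write $P_S$ as $\mu\mu$ plus a shift of $P_S^{--}$. This gives $d^3P_S=2\,d^2\mu\wedge dP_S^2$. Write the flat measure on the spinors of $S$ as $\nu\wedge d^3P_S$, where $\nu$ has odd degree, and put $\Omega_L=d^2\mu\wedge\Omega_L'$. The definition of $\Omega$ gives $\Omega_R=-d^2\mu\wedge\nu$ and $\Omega=\nu\wedge d^3P_S\wedge\Omega_L'$. Therefore, on the pole,

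$$\Omega=2\,dP_S^2\wedge\Omega_R\wedge\Omega_L'.\tag{19}$$

Let $c_n=-\frac12(\pi i)^{n-1}$. Insert the induction hypothesis into (18) and (19), and use $\Lambda(K_L)\Lambda(K_R)=\Lambda(K_LK_R)$. The result is

$$\mathcal A_{2n}\Omega\to-2c_{n_L}c_{n_R}\ d\log P_S^2\wedge\sum_{K_L,K_R}\Lambda(K_LK_R)\ \omega_R\wedge\omega_L\wedge d^{2n}\lambda .$$

Since $n_L+n_R=n+1$, we have $-2c_{n_L}c_{n_R}=c_n$. By (16) and (17), this is exactly the pole of the right side of (9).

**There is no contact term.** The variety $Z$ is a complete intersection. It is singular only where all spinors are proportional, which happens in codimension $2n-3\ge3$. By Serre's criterion $Z$ is normal. Being a cone, it is connected and hence irreducible.

The difference $\delta$ between the Feynman amplitude and (10) has no pole along any hypersurface. By normality it is a polynomial in the spinors. Both terms are homogeneous of degree $6-2n$, so $\delta=0$ for $n\ge4$.

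For $n=3$, $\delta$ is a constant operator obeying (2). The spinor components are linearly independent functions on $Z$. Hence $\alpha_i\delta=\alpha_i^\dagger\delta=0$, which forces $\delta=0$. This proves the theorem. ∎

**Fundamental matter.** For $U(N)$ at level $\kappa$, with any number of fundamental flavors, $C$ is $1/\kappa$ times the exchange of two color indices. Label the vertices of $T$ in depth-first order. By induction on subtrees, each subtree passes to its parent the incoming color of its last vertex. It follows that $C_T$ carries the incoming color of line $c$ to the outgoing leg $c+1$ mod $n$.

The coefficient $A_{2n}$ of the structure with flavor flow $c\to c$ and color flow $c\to c+1$ therefore has the integrand $\kappa^{1-n}\sum_T\Psi_T$. The sum runs over the $\frac1n\binom{2n-2}{n-1}$ plane trees. For one flavor, one adds the $(n-1)!$ flavor flows that form a single cycle with the given color flow. Up to the sign convention for $\kappa$, these are the amplitudes that [1] defines recursively.

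At six points the solutions are the two orthogonal matrices $K_\pm$, of determinant $\pm1$, that take $\lambda$ to $\tilde\lambda$. The complete superamplitude is

$$A_6=\frac{8\pi^2}{\kappa^2}\sum_{K=K_\pm}\Big(\frac{K_{00}K_{11}K_{22}}{K_{01}K_{12}K_{20}}-1\Big)\Lambda(K).\tag{20}$$

Appendix B derives this and compares it with Feynman diagrams.

## Amplitudes in the fermionic theory

Every vertex of (1) contains an even number of scalars. A tree diagram with only fermionic external legs therefore contains no scalar line, as observed in [1]. Such diagrams are those of CS theory minimally coupled to massless Dirac fermions in $\mathcal R$. The relevant minor is $\det K=\pm1$, so for any group and representation

$$\mathcal A^F_{2n}\,\Omega=-\tfrac12(\pi i)^{n-1}\sum_{\rm solutions}\det K\ \ \omega\wedge d^{2n}\lambda.\tag{21}$$

The poor behavior of this theory under BCFW deformations plays no role here.

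In the same way, the all-scalar component gives the amplitudes of scalar CS theory with the potential $|\Sigma\phi|^2$. Let $\mathcal A_\pm$ be the contributions to that component from the solutions with $\det K=\pm1$. At every multiplicity the scalar amplitude is $\mathcal A_++\mathcal A_-$, and the fermionic amplitude is $\mathcal A_+-\mathcal A_-$.

## Discussion

Equation (9) gives the tree level S-matrix of all massless $\mathcal N=2$ CS matter theories without superpotential. This class contains quivers with arbitrary levels and the $\mathcal N=4$ theories of [14], whose $\mathcal N=2$ superpotential vanishes. The representation is unrestricted for two reasons. Even boundary divisors produce no poles, and the factor $\Delta_{\rm in}$ removes the poles in channels of charge $\pm3,\pm5,\dots$.

Our solutions also solve the scattering equations. With $\lambda(z)=\sum_ju_j\lambda_j/(z-x_j)$, the null vector $\lambda(z)\lambda(z)\,a(z)/b(z)$ has residues $-p_j$ and $\tilde p_i$. This is the sector in which [8] counts $1,2,16,272,\dots$ solutions. Each Parke-Taylor factor in (12) thus yields a group-independent function, and these functions obey the BCJ relations [17]. Every amplitude above is a constant linear combination of them. This extends to $\mathcal N=2$ a structure found at $\mathcal N=4$ in [10].

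We have not treated superpotentials, so generic $\mathcal N=3$ theories and ABJM theory lie outside the theorem. Masses and loops are also not covered. In particular, it remains open whether the simplicity of the large $N$ four point amplitude [3] persists for (20).

## Appendix

### A. The color form as a sum over trees

Take outgoing leg $0$ as the root. Let (12) act on a vector $|\emptyset\rangle$ annihilated by all generators of degree at most zero. In the induced module the vectors $E_m|\emptyset\rangle$ are independent, so this reads off $\Theta^m$.

Read each word from right to left as a time ordering. An $E$ opens a line. An $F$ anticommutes through the open lines and closes one of them, say $c$. By (11), the anticommutator then acts on a line $p$ that was opened before $c$ and is still open. This gives a factor $C_{pc}$. Closing the first line opened gives zero, so that line is the root line.

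Each term thus defines a pairing $w$ of incoming with outgoing legs, and a tree $T$ whose siblings are ordered by closing time. Operators on disjoint pairs of lines commute, so the color factor is $C_T$.

Take $w=1$ and label the letters by their lines. The sign from the anticommutations is that of the permutation taking the word to $F_1E_1\cdots F_{n-1}E_{n-1}E_0$. The same sign arises from ordering the differentials as $\prod_cdy_c\wedge dx_c$ at fixed $x_0$, so the two cancel. The coefficient of $C_T$ is therefore the sum of $1/\prod(\sigma_{\rm earlier}-\sigma_{\rm later})$, with the product over consecutive letters. The sum runs over all time orderings that satisfy

$$x_p\prec x_c\prec y_c\prec y_{c^+}\qquad\text{for all }c\ne0 .$$

Build these orderings by inserting points one at a time between $x_0$ and a finite $y_0$. Insert parents before children, later siblings before earlier ones, and $y_c$ before $x_c$. At the moment of insertion, $y_c$ need only lie between $x_p$ and $y_{c^+}$, and $x_c$ need only lie between $x_p$ and $y_c$.

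The sum over the positions of a point $z$ between $z_1$ and $z_2$ telescopes to the factor $(z_1-z_2)/[(z_1-z)(z-z_2)]$. The two such factors for line $c$ multiply to the $c$-th factor of (8). Sending $y_0\to\infty$ gives $\Psi_T$. In the same order of variables the Jacobian of the logarithms in (7) is triangular, with the same product on its diagonal. This proves (7).

The summation is a special case of Greene's formula [18]. The number of trees, $(2n-2)!/n!$, equals the size of the multi-quark color basis of [19].

### B. The six point amplitude

Set $y_0=\infty$ and $\sigma$-differences $x_{ij}=x_i-x_j$, $y_{12}=y_1-y_2$. Define

$$G=(x_0-y_1)(x_1-y_1)(x_1-y_2)(x_2-y_2),\qquad U=x_{01}x_{02}x_{12}\,y_{12}.$$

For the two plane trees, (6) and (8) give

$$\sum_T\Psi_T=\frac{K_{00}^2-K_{12}^2}{G},\qquad K_{01}K_{12}K_{20}=\pm\frac GU .$$

Let $H=(dKK^T)_{01}\wedge(dKK^T)_{12}\wedge(dKK^T)_{20}$ be the invariant form on $O(3)$. Evaluating (4) at $K=1$ gives $\Omega=\pm\frac14H\wedge d^6\lambda$.

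Up to sign, $H$ is the area form of row $0$ times the angle of rotation about that row. Fix $x_0$ and $x_1$. At fixed $x_2$, the area form is $\pm y_{12}\,dy_1dy_2/(4x_{01}x_{02}x_{12}K_{00}K_{01}K_{02})$. At fixed row $0$, the angle changes by $\pm K_{12}K_{22}\,dx_2/y_{12}$. Using (6), $H=\pm x_{01}\,dx_2\,dy_1\,dy_2/(4U)$, and so

$$\omega=\pm\frac{4}{\kappa^2}\,\frac{K_{00}^2-K_{12}^2}{K_{01}K_{12}K_{20}}\,H .$$

The scalar amplitude is even in $\tilde\lambda_0$, so the relative sign between the two components of $O(3)$ is $\det K$. The overall sign is fixed by (18) at $K_{12}=0$. The cofactor identity $\det K\,(K_{00}^2-K_{12}^2)=K_{00}K_{11}K_{22}-K_{01}K_{12}K_{20}$ then gives (20).

For an independent check, we compute the all-scalar component in the light-cone gauge $\eta\cdot p\propto p^{++}$, where the cubic gauge vertex drops out. Put $q_c=p_c-\tilde p_c$, $j_c=p_c+\tilde p_c$ and $r_c=p_c+q_{c+1}$. Define $a_c\cdot v=(v^{+-}j_c^{++}-v^{++}j_c^{+-})/q_c^{++}$. There are three diagrams with a scalar propagator, three seagull diagrams and the sextic vertex:

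$$\frac{\kappa^2A_6}{4\pi^2}=\sum_{c}\frac{[a_{c+1}\cdot(p_c+r_c)]\,[a_{c-1}\cdot(r_c+\tilde p_c)]}{r_c^2}+\sum_c\frac{j_{c-1}^{++}j_{c+1}^{++}}{q_{c-1}^{++}q_{c+1}^{++}}-3 .$$

The arithmetic can be done by hand at $\lambda=((3,0),(0,3),(3,3))$ and $\tilde\lambda=((4,1),(1,1),(1,4))$. The three groups of diagrams give $-\frac{360}7-\frac{15}7-3=-\frac{396}7$. At this point

$$K_+=\frac13\begin{pmatrix}2&-1&2\\2&2&-1\\-1&2&2\end{pmatrix},\qquad K_-=\frac19\begin{pmatrix}8&-1&4\\-4&-4&7\\-1&8&4\end{pmatrix},$$

and (20) gives $2\left(-9-\frac{135}7\right)=-\frac{396}7$, in agreement.
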